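\documentclass[12pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{New Constructions of Perfect Binary Arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect binary array is a multidimensional $\pm1$ array whose periodic autocorrelation vanishes at every nonzero shift. It is equivalent to a Hadamard (Menon) difference set in an abelian group and has $4u^2$ entries. In the previously known constructions, every prime $p\geq5$ divides $u$ to an even power, and whether this is necessary has been a long-standing question.

We show that it is not. For every odd $v$ we construct perfect binary arrays with $u=2^avz^2$, where $z$ involves only primes below the largest prime factor of $v$. In particular, every odd prime can divide $u$ exactly once. When $v$ is a product of Fermat and Mersenne primes we can take $z=1$, which gives arrays with $u=2^a\cdot5$ and $u=2^a\cdot7$. We also show that any finite list of integers occurs among the side lengths of a perfect binary array. This yields bound-achieving binary zero-correlation zone (ZCZ) array families with any prescribed family size and zone widths. The constructions are explicit and are illustrated by numerical examples.
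\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{ignals} with an impulse-like periodic autocorrelation (AC) are used for synchronization, ranging and channel estimation. They are also the raw material for many zero-correlation zone (ZCZ) families. For instance, Liu, Chen and Su \cite{LCS} filter sparse sequences by a perfect sequence, and often reach the Tang--Fan--Matsufuji bound \cite{TFM} in this way. The alphabet of such a family contains that of the perfect sequence, so binary ingredients are the most desirable ones.

Unfortunately, they are also the scarcest. The shortage of binary perfect sequences is identified in \cite{LCS} as the factor that limits the zone widths of this method. A recent preprint \cite{OAI} proves the circulant Hadamard conjecture, according to which no such sequence has a period above $4$. To keep both the binary alphabet and the ideal AC, one has to pass from sequences to arrays, as Calabro and Wolf \cite{CW} did in 1968. The basic question is then which sizes are available.

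A perfect binary array with more than one entry has $4u^2$ entries for some integer $u$. Its $-1$ positions form a $(4u^2,2u^2\pm u,u^2\pm u)$ difference set in an abelian group \cite{Jedwab}. The work of Menon \cite{Menon} and Turyn \cite{Turyn65,Turyn84} gives $u=2^a3^b$, and the admissible shapes for these sizes were greatly extended in \cite{JM}--\cite{ADJS}. Other primes first appeared in the construction of Xia \cite{Xia}, which was extended by Wilson and Xiang \cite{WX} and completed by Chen \cite{Chen}. Together these results give
\begin{equation}
u=2^a3^bz^2,\qquad z\text{ odd}.\label{eq:known}
\end{equation}
Davis and Jedwab \cite{DJ} placed them in the common framework of building sets. In the other direction, McFarland \cite{McF} excluded $u=p$ for every prime $p\geq5$. The difference set with $u=5$ found by Smith \cite{Smith} lies in a nonabelian group and does not give an array. To our knowledge, no abelian example outside (\ref{eq:known}) has been found, and no known example has a side length divisible by $p^2$ for a prime $p\geq5$; see \cite{survey} for the background.

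In this paper we remove both restrictions. \textit{Theorem \ref{thm:sizes}} gives arrays with $u=2^avz^2$ for every odd $v$, so that the squarefree part of $u$ is arbitrary. \textit{Theorem \ref{thm:sides}} shows that every finite abelian group is a direct factor of a group that carries a perfect binary array.

Our approach works in the transform domain and in the array domain at once. We split the spectrum into classes and serve each class by a few sparse ternary pieces, whose transforms together are flat on that class. If the supports of all the pieces fit together without gaps or overlaps, their sum is binary and perfect. Pieces built from Gauss sums modulo $p$ always leave holes. We fill these holes with pieces built from conference sequences, which extend in other dimensions. The problem thus becomes one of exact tiling, which we solve by an explicit count. An induction on $p$ supplies the dimensions that the conference sequences need.

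The paper is organized as follows. Section \ref{sec:def} collects definitions and elementary properties. Section \ref{sec:transform} reduces the construction to a tiling problem and describes the pieces. Section \ref{sec:direct} solves the tiling problem and gives two examples. Section \ref{sec:main} derives the existence theorems and the ZCZ families, and compares them with earlier work. Section \ref{sec:conc} concludes the paper.

\section{Definitions and Fundamental Properties}\label{sec:def}
All groups are finite and abelian. We write them multiplicatively, except for $\Z_p^d$, whose elements are put in brackets when they appear in a group ring.

\begin{definition}
An \textit{array} on a group $G$ is an element $X=\sum_{g\in G}x(g)g$ of $\Z[G]$. It is \textit{binary} if every $x(g)$ is $\pm1$. The periodic cross-correlation (CC) of two arrays is
\begin{equation}
\theta_{XY}(\tau)=\sum_{g\in G}x(g)\,y(g\tau^{-1}),\qquad\tau\in G.
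\end{equation}
The array $X$ is \textit{perfect} if $\theta_{XX}(\tau)=0$ for all $\tau\neq1$.
\end{definition}

For $G=\Z_{N_1}\times\cdots\times\Z_{N_r}$ this is an ordinary $N_1\times\cdots\times N_r$ array. The discrete Fourier transform of $X$ consists of the values $\chi(X)=\sum_gx(g)\chi(g)$, where $\chi$ runs over the characters of $G$. The transform of $\theta_{XX}$ is $|\chi(X)|^2$, which gives the following standard criterion.

\begin{lemma}\label{lem:flat}
A binary array $X$ on $G$ is perfect if and only if $|\chi(X)|^2=|G|$ for every character $\chi$.
\end{lemma}

\begin{definition}
Binary arrays $B_1,\ldots,B_K$ on a group $A$ form a \textit{$K$-covering set} if every character $\chi$ of $A$ is nonzero on exactly one $B_i$, and $|\chi(B_i)|^2=K|A|$ for that $i$. The number $E=K|A|$ is the \textit{energy} of the set.
\end{definition}

This is the $\pm1$ form of a covering extended building set \cite{DJ}. Its members have disjoint spectra, so their CC is zero at all shifts. A $1$-covering set is a perfect binary array, and its energy is its number of entries.

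\begin{example}\label{ex:two}
If $e$ generates $\Z_2$, then $1+e$ and $1-e$ form a $2$-covering set of energy $4$.
\end{example}

The two operations below are well known; see \cite{DJ}.

\begin{lemma}\label{lem:ops}
Suppose that $A$ carries a $K$-covering set of energy $E$.
\begin{enumerate}
\item[(i)] If $A'$ carries a $K'$-covering set of energy $E'$, then $A\times A'$ carries a $KK'$-covering set of energy $EE'$.
\item[(ii)] If $J$ is any group of order $K$, then $A\times J$ carries a perfect binary array.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For (i), take all products $B_iB'_j$. For (ii), index the arrays by the elements of $J$ and put $X=\sum_{j\in J}B_j\,j$. Each character is nonzero on exactly one term, so \textit{Lemma \ref{lem:flat}} applies.
\end{IEEEproof}

In particular, $\Z_2^m$ carries a $2^m$-covering set of energy $4^m$ for every $m\geq0$.

\section{Transform Domain Construction Method}\label{sec:transform}
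Throughout this section and the next, $p$ is an odd prime, $\omega=e^{2\pi i/p}$, and $\lambda$ is the quadratic character modulo $p$, with $\lambda(0)=0$. We use the classical evaluations
\begin{equation}
\Big|\sum_{t\in\Z_p}\lambda(t)\omega^{\beta t}\Big|^2=\Big|\sum_{t\in\Z_p}\omega^{\beta t^2+\gamma t}\Big|^2=p\qquad(\beta\not\equiv0 \bmod p).\label{eq:gauss}
\end{equation}

\subsection{Seeds}
\begin{definition}
Let $H_1$ be a group of order $2q$ with $q>p$, and let $\eta\in H_1$ have order $2$. A \textit{seed for $p$ of index $q$} is an element $c=\sum_{k=1}^p\pm h_k$ of $\Z[H_1]$ such that the $h_k$ are distinct modulo $\langle\eta\rangle$ and
\[
|\psi(c)|^2=p\quad\text{for every character $\psi$ of $H_1$ with }\psi(\eta)=-1.
\]
We put $D_1=H_1/\langle\eta\rangle$ and write $S$ for the image of $\{h_1,\ldots,h_p\}$ in $D_1$. Thus $|D_1|=q$ and $|S|=p$.
\end{definition}

\begin{lemma}\label{lem:seed}
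Every odd prime $p$ has a seed of index $p+1$. If $p$ is a Fermat or Mersenne prime, it has a seed whose index is a power of $2$.
\end{lemma}
\begin{IEEEproof}
The first seed is the negacyclic conference sequence of Delsarte, Goethals and Seidel \cite{DGS}. Let $q=p+1$, let $\xi$ be a primitive element of $\F_{p^2}$, and put $s(k)=\lambda(\Tr\,\xi^k)$, where $\Tr$ is the trace to $\F_p$. Since $\xi^q$ generates $\F_p^*$, we have $s(k+q)=-s(k)$. Exactly one of $s(0),\ldots,s(q-1)$ is zero. For $0<\tau<q$, the linear forms $y\mapsto\Tr\,y$ and $y\mapsto\Tr\,\xi^\tau y$ are independent, so
\[
\sum_{k=0}^{q-1}s(k+\tau)s(k)=\frac1{p-1}\sum_{y\in\F_{p^2}}\lambda(\Tr\,\xi^\tau y)\lambda(\Tr\,y)=0.
\]
Let $g$ generate $H_1=\Z_{2q}$, and put $\eta=g^q$ and $c=\sum_{k=0}^{q-1}s(k)g^k$. If $\psi(\eta)=-1$, then $s(k)\psi(g)^k$ has period $q$ in $k$. Therefore
\[
|\psi(c)|^2=\sum_{\tau=0}^{q-1}\psi(g)^\tau\sum_{k=0}^{q-1}s(k+\tau)s(k)=p.
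\]

This also settles the Mersenne primes, including $3$. Every other Fermat prime has the form $p=4^j+1$. Take $H_1=\Z_4\times\Z_2^{2j}$, with generators $g$ of order $4$ and $e_1,f_1,\ldots,e_j,f_j$ of order $2$. Put $\eta=g^2$ and
\begin{equation}
c=1+g\prod_{k=1}^j(1+e_k+f_k-e_kf_k).\label{eq:fermat}
\end{equation}
Each factor of the product has character values $\pm2$. If $\psi(\eta)=-1$, then $\psi(g)=\pm i$, and so $|\psi(c)|^2=1+4^j=p$. The index is $2\cdot4^j$.
\end{IEEEproof}

Fix a seed. For $n\geq1$, let $H_n$ be the quotient of $H_1^n$ obtained by identifying the $n$ copies of $\eta$. That is, we factor out the products of an even number of these copies. We write $\eta$ for their common image and $c_k$ for the image of the seed in the $k$th factor. Then
\[
|H_n|=2q^n,\qquad D_n:=H_n/\langle\eta\rangle=D_1^n.
\]
The purpose of the identification is that the single condition $\psi(\eta)=-1$ now gives
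\begin{equation}
|\psi(c_k)|^2=p\qquad\text{for all }k=1,\ldots,n.\label{eq:allk}
\end{equation}

\subsection{Basic Construction}
Let $Q$ be a group. We call the elements of $D_n$ \textit{positions} and the elements of $Q\times D_n$ \textit{cells}.

\begin{definition}
A \textit{tile} is an element $F=\sum_k\pm g_k$ of $\Z[Q\times H_n]$ whose terms $g_k$ are distinct modulo $\langle\eta\rangle$. Its \textit{footprint} is the set of cells onto which the $g_k$ map.
\end{definition}

\begin{definition}
Let $\epsilon=\pm1$. A finite list of tiles is a \textit{system of sign $\epsilon$ and weight $w$} if every character $\chi$ of $Q\times H_n$ with $\chi(\eta)=\epsilon$ is nonzero on exactly one tile $F$ in the list, and $|\chi(F)|^2=w$ for that tile.
\end{definition}

Multiplying a tile by a group element translates its footprint and leaves every $|\chi(F)|$ unchanged. Hence \textit{the tiles of a system can be moved independently of one another}. We will place them in several disjoint copies of $Q\times D_n$, called \textit{sheets}. Different tiles of one system may go to different sheets.

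\begin{lemma}\label{lem:assembly}
Let $A$ carry a $K$-covering set of energy $E$. Suppose that $b$ sheets are partitioned by the footprints of the tiles of $2K$ systems of weight $w$, of which $K$ have sign $+1$ and $K$ have sign $-1$. Then $G=A\times Q\times H_n$ carries a $b$-covering set of energy $4wE$.
\end{lemma}
\begin{IEEEproof}
Let $B_1,\ldots,B_K$ be the given set. Label the systems by the pairs $(i,\epsilon)$, where $1\leq i\leq K$ and $\epsilon$ is the sign. A tile $F$ inherits the label $(i_F,\epsilon_F)$ of its system. For each sheet $\sigma$, define
\begin{equation}
Y_\sigma=\sum_{F\text{ in }\sigma}B_{i_F}\,(1+\epsilon_F\eta)\,F.\label{eq:assembly}
\end{equation}
The term belonging to $F$ has coefficients $\pm1$ on the preimage in $G$ of the footprint of $F$, and coefficients $0$ elsewhere. The footprints partition the sheet, so $Y_\sigma$ is binary.

Let $\chi$ be a character of $G$. There is exactly one $i$ with $\chi(B_i)\neq0$, and exactly one $\epsilon$ with $\chi(1+\epsilon\eta)\neq0$, namely $\epsilon=\chi(\eta)$. Exactly one tile of the system $(i,\epsilon)$ has a nonzero value under $\chi$. Thus $\chi$ is nonzero on exactly one term of all the sums (\ref{eq:assembly}) together, and that value has squared modulus $E\cdot4\cdot w$. Finally, Parseval's identity gives $|G|\cdot4wE=\sum_{\sigma,\chi}|\chi(Y_\sigma)|^2=b|G|^2$. Hence $4wE=b|G|$.
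\end{IEEEproof}

\subsection{Plain Systems and Box Systems}
From now on $d\in\{2,3\}$, and
\begin{equation}
Q=\Z_p^d,\quad r=2d-2,\quad w=p^r,\quad C=\frac{p^{d-1}-1}{p-1},\quad M=Cp+1=p^{d-1}+C.\label{eq:params}
\end{equation}
We assume $n\geq r$ and write the points of $Q$ as $(x_0,\mathbf{x})$ with $\mathbf{x}\in\Z_p^{d-1}$. Choose linear forms $\ell_1,\ldots,\ell_C$ on $\Z_p^{d-1}$ such that every nonzero linear form is a multiple of exactly one of them.

\begin{lemma}\label{lem:plain}
The $C+1$ tiles
\begin{equation}
P_0=\sum_{\mathbf{x}}[0,\mathbf{x}],\qquad P_k=\sum_{x_0,\mathbf{x}}\lambda\big(\ell_k(\mathbf{x})-x_0^2\big)\,[x_0,\mathbf{x}]\quad(1\leq k\leq C)
\end{equation}
form a system of weight $w$ for either sign. We call it a \textit{plain system}.
\end{lemma}
\begin{IEEEproof}
A character of $Q$ has the form $\omega^{\gamma x_0+\ell(\mathbf{x})}$ for some linear form $\ell$. Its value on $P_0$ is $p^{d-1}$ if $\ell=0$, and $0$ otherwise. Its value on $P_k$ is $0$ unless $\ell=\beta\ell_k$ for some $\beta$, as one sees by summing over the kernel of $\ell_k$. If $\ell=\beta\ell_k$, the substitution $t=\ell_k(\mathbf{x})-x_0^2$ turns the value into
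\[
p^{d-2}\Big(\sum_t\lambda(t)\omega^{\beta t}\Big)\Big(\sum_{x_0}\omega^{\beta x_0^2+\gamma x_0}\Big).
\]
This is $0$ for $\beta=0$, and it has modulus $p^{d-1}$ for $\beta\neq0$ by (\ref{eq:gauss}).
\end{IEEEproof}

Each tile of a plain system occupies a single position. There are $p$ translates of $P_0$ that partition $Q$. The tile $P_k$ with $k\geq1$ covers all of $Q$ except the $p^{d-1}$ points with $\ell_k(\mathbf{x})=x_0^2$, which we call its \textit{hole}. Holes will be filled by tiles of a second kind, which occupy a single point of $Q$ and many positions.

\begin{definition}
A \textit{box} is a subset of $D_n=D_1^n$ that is a Cartesian product of $S$ in $r$ of the coordinates and of a single point in each remaining coordinate. It has $w$ positions.
\end{definition}

\begin{lemma}\label{lem:box}
For every $x\in Q$ and every box $\mathcal{B}$, there is a system of sign $-1$ and weight $w$ that consists of one tile with footprint $\{x\}\times\mathcal{B}$. We call it a \textit{box system}.
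\end{lemma}
\begin{IEEEproof}
Take a suitable translate of the product of the $c_k$ over the $r$ coordinates of the box, and apply (\ref{eq:allk}).
\end{IEEEproof}

\section{Direct Synthesis of the Tiling}\label{sec:direct}
\subsection{Preliminaries}
Most of the tiling will consist of plain systems and box systems, used in numbers divisible by $p$. We need the total number of systems to be arbitrary modulo $p$. The next lemma provides a small configuration that corrects the residue.

\begin{lemma}\label{lem:pencil}
Let $V=p^2+p+1$ if $d=2$, and $V=(p^2+p+1)(p+1)$ if $d=3$. There is a set $R\subset D_n$ of $Vp^{d-2}$ positions such that $Q\times R$ is partitioned by the tiles of $V$ systems of sign $-1$ and weight $w$. For $d=2$, the set $R$ may be any box together with any $p+1$ further positions. We call this configuration a \textit{pencil}.
\end{lemma}
\begin{IEEEproof}
We first work in $\Z_p^e\times H_2$, where $e\in\{1,2\}$, with systems of weight $p^2$. Let $L$ be a subgroup of order $p$ of $\Z_p^e$, with generator $f$. Put
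\[
I_L=\sum_{t\in\Z_p}[tf],\qquad T_L=c_1\sum_{t\in\Z_p}\lambda(t)[tf].
\]
Consider a character that takes the value $-1$ at $\eta$. If it is trivial on $L$, its values on $I_L$ and $T_L$ are $p$ and $0$. Otherwise its value on $I_L$ is $0$, and its value on $T_L$ has modulus $p$ by (\ref{eq:gauss}) and (\ref{eq:allk}). So $\{I_L,T_L\}$ is a system of sign $-1$ and weight $p^2$. So is the single tile $c_1c_2$.

Take $p$ copies of $\{I_L,T_L\}$ for every $L$, and one copy of $c_1c_2$. Give the $p$ copies of $T_L$ the footprints
\[
(L\setminus\{0\})\times S\times\{s\},\qquad s\in S.
\]
The sets $L\setminus\{0\}$ partition $\Z_p^e\setminus\{0\}$, and $c_1c_2$ has footprint $\{0\}\times S\times S$. These tiles therefore partition $\Z_p^e\times S\times S$.

It remains to place the tiles $I_L$. If $e=2$, there are $p+1$ subgroups $L$. For each of them, put the $p$ copies of $I_L$ on the $p$ cosets of $L$ at one new position. If $e=1$, there is one subgroup, and we put the $p$ copies at $p$ new positions. Enough new positions exist, since $q^2-p^2\geq2p+1$. We obtain partitions of
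\begin{align*}
&\Z_p^2\times R'\ \text{ by $p^2+p+1$ systems},&&|R'|=p^2+p+1,\\
&\Z_p\times R''\ \text{ by $p+1$ systems},&&|R''|=p^2+p.
\end{align*}

For $d=2$ we use the first partition. Nothing in it depends on which box or which new positions of $D_n$ are chosen.

For $d=3$ we place the first partition in coordinates $1,2$ of $D_n$ and the second in coordinates $3,4$. We then multiply every system of the first by every system of the second, tile by tile. A product of two tiles is a tile whose footprint is the Cartesian product of their footprints. Character values multiply, so each product of two systems is a system of sign $-1$ and weight $p^4$. These $V$ systems partition $\Z_p^3\times R'\times R''$, and $|R'||R''|=Vp$.
\end{IEEEproof}

We also need boxes to fill almost all of a sheet.

\begin{lemma}\label{lem:pack}
If $n=rs$, then $D_n$ contains disjoint boxes that cover all but $(q^r-p^r)^s$ of its positions.
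\end{lemma}
\begin{IEEEproof}
Write a position as $(y_1,\ldots,y_s)$ with $y_j\in D_1^r$. For each $j$, consider the positions with $y_j\in S^r$ and $y_1,\ldots,y_{j-1}\notin S^r$. Fixing all the components other than $y_j$ splits this set into boxes. Only the positions with every $y_j\notin S^r$ are left over.
\end{IEEEproof}

\subsection{Synthesis Process}
\begin{theorem}\label{thm:step}
Let $p$ be an odd prime with a seed of index $q$, and let $d\in\{2,3\}$. There are integers $n$ and $K^*$, depending only on $p$, $q$ and $d$, with the following property. If $A$ carries a $K$-covering set of energy $E$, with $K\geq K^*$ and $q^n\mid2K$, then $A\times\Z_p^d\times H_n$ carries a $b$-covering set with
\begin{equation}
b=\frac{2K}{q^n}\,p^{d-2}\qquad\text{and energy}\qquad4p^{2d-2}E.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The two values of $d$ have different uses. With $d=2$, the energy gains the factor $p^2$, which is what produces the new sizes. With $d=3$, the energy gains the fourth power $p^4$, and the number of arrays becomes divisible by $p$. That divisibility is what the hypothesis $q^n\mid2K$ requires when we move on to larger primes.

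\subsection{Examples of Synthesized Arrays}
The constants in Appendix A are generous. The two examples below use smaller ones, and we check the counts directly. In both, $d=2$ and there is a single sheet. As in the appendix, we write
\[
2K=yV+p^2(xM+t),\qquad M=p+1.
\]
We use $y$ pencils, $xp$ boxes covered by copies of $P_1$ with box systems in their holes, and $t$ boxes covered by box systems alone. The remaining $xp^2$ positions are covered by translates of $P_0$. There are $xp^3$ plain systems, and the other $yV+p^2(x+t)$ systems need the sign $-1$.

\begin{example}\label{ex:seven}
($p=7$) Take the seed of index $q=8$, $n=4$, $A=\Z_2^{11}$ and $K=2048$. The sheet has $4096$ positions, and \textit{Lemma \ref{lem:pack}} gives $64+15=79$ boxes. We have $V=57$ and
\[
4096=22\cdot57+49\,(7\cdot8+2),
\]
so $(y,x,t)=(22,7,2)$. This uses $22+49+2=73\leq79$ boxes. Of the other $519$ positions, $22\cdot8=176$ complete the pencils and $343$ are covered by translates of $P_0$. The number of systems that need the sign $-1$ is $1254+441=1695\leq K$. Since $H_4\cong\Z_{16}\times\Z_8^3$, \textit{Lemma \ref{lem:assembly}} gives a perfect binary array on
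\[
\Z_7^2\times\Z_{16}\times\Z_8^3\times\Z_2^{11},\qquad u=2^{11}\cdot7.
\]
\end{example}

\begin{example}\label{ex:five}
($p=5$) Take the seed (\ref{eq:fermat}) of index $q=8$, $n=8$, $A=\Z_2^{23}$ and $K=2^{23}$. The sheet has $2^{24}$ positions and contains $(64^4-39^4)/25=578551$ disjoint boxes. We have $V=31$ and
\[
2^{24}=11\cdot31+25\,(111845\cdot6+5),
\]
so $(y,x,t)=(11,111845,5)$. This uses $11+559225+5=559241$ boxes. The number of systems that need the sign $-1$ is $2796591\leq K$. Since $H_8\cong\Z_4\times\Z_2^{23}$, we obtain a perfect binary array on
\[
\Z_5^2\times\Z_4\times\Z_2^{46},\qquad u=2^{23}\cdot5.
\]
\end{example}

\section{Arrays Derived from Covering Sets}\label{sec:main}
\subsection{Perfect Binary Arrays of New Sizes}
We first use the case $d=3$ of \textit{Theorem \ref{thm:step}} to make the number of arrays in a covering set divisible by any given integer.

\begin{lemma}\label{lem:anyK}
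For every positive integer $K_0$, there are $K$-covering sets with $K_0\mid K$ and $K$ arbitrarily large, whose energy has the form $4^mz^4$. Here $z$ is odd, and no prime factor of $z$ exceeds the largest prime factor of $K_0$. If $K_0$ is a power of $2$, then $z=1$.
\end{lemma}
\begin{IEEEproof}
\textit{Example \ref{ex:two}} and \textit{Lemma \ref{lem:ops}}(i) settle the powers of $2$. They also allow $K$ to be increased without changing $z$. We proceed by induction on the largest prime factor of $K_0$. By \textit{Lemma \ref{lem:ops}}(i), it suffices to treat an odd prime $K_0=p$, assuming the result for all integers whose prime factors are smaller than $p$.

Take the seed of index $q=p+1$, and let $n$ and $K^*$ be given by \textit{Theorem \ref{thm:step}} with $d=3$. Since $q$ is even, all its prime factors are smaller than $p$. The induction hypothesis gives a $K$-covering set with $q^n\mid K$ and $K\geq K^*$. Its energy is $4^mz^4$, where the prime factors of $z$ are smaller than $p$. \textit{Theorem \ref{thm:step}} turns it into a $b$-covering set with $p\mid b$ and energy $4^{m+1}(pz)^4$.
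\end{IEEEproof}

\begin{theorem}\label{thm:sizes}
Let $v>1$ be odd. There is an odd integer $z$, all of whose prime factors are smaller than the largest prime factor of $v$, such that a perfect binary array with $4u^2$ entries exists for
\begin{equation}
u=2^a\,v\,z^2
\end{equation}
and all sufficiently large $a$. If every prime factor of $v$ is a Fermat or Mersenne prime, one can take $z=1$. If $v=p$ is prime, the Sylow $p$-subgroup of the underlying group can be taken to be $\Z_p\times\Z_p$.
\end{theorem}
\begin{IEEEproof}
Let $p$ be a prime factor of $v$. Take a seed whose index $q$ is a power of $2$ if $p$ is a Fermat or Mersenne prime, and is $p+1$ otherwise. Let $n$ and $K^*$ be given by \textit{Theorem \ref{thm:step}} with $d=2$. By \textit{Lemma \ref{lem:anyK}}, some group $A$ carries a $K$-covering set with $q^n\mid K$, $K\geq K^*$ and energy $4^mz_p^4$. The prime factors of $z_p$ are smaller than $p$, and $z_p=1$ in the Fermat and Mersenne cases.

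\textit{Theorem \ref{thm:step}} and \textit{Lemma \ref{lem:ops}}(ii) now give a perfect binary array on a group $A\times\Z_p^2\times H_n\times J$ of order
\[
4^{m+1}p^2z_p^4=4\,(2^mpz_p^2)^2.
\]
As $p\nmid z_p$, the Sylow $p$-subgroup of this group is $\Z_p^2$.

For general $v$, multiply these arrays over the prime factors of $v$, counted with multiplicity, using \textit{Lemma \ref{lem:ops}}(i). Multiplying further by the perfect binary array with four entries increases $a$ by one.
\end{IEEEproof}

Taking $v$ squarefree, and choosing the parity of $a$, gives the following.

\begin{corollary}\label{cor:sqfree}
Every squarefree positive integer is the squarefree part of some $u$ for which an abelian $(4u^2,2u^2-u,u^2-u)$ difference set exists.
\end{corollary}

\begin{theorem}\label{thm:sides}
Every finite abelian group $G_0$ is a direct factor of a group that carries a perfect binary array. Equivalently, for any positive integers $N_1,\ldots,N_k$, there is a perfect binary array of size $N_1\times\cdots\times N_k\times N_{k+1}\times\cdots\times N_m$ for suitable $N_{k+1},\ldots,N_m$.
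\end{theorem}
\begin{IEEEproof}
By \textit{Lemma \ref{lem:anyK}}, there is a $K$-covering set with $|G_0|$ dividing $K$. Apply \textit{Lemma \ref{lem:ops}}(ii) with $J=G_0\times\Z_{K/|G_0|}$.
\end{IEEEproof}

\subsection{Bound-Achieving Binary ZCZ Array Families}
A set of $K$ binary arrays of size $N_1\times\cdots\times N_m$ is a \textit{ZCZ family with widths} $T_1,\ldots,T_m$, where $0\leq T_j<N_j$, if all AC and CC values vanish at the shifts with $|\tau_j|\leq T_j$ for every $j$, apart from the AC peaks. The translates of the members by the shifts with $0\leq\tau_j\leq T_j$ are then mutually orthogonal. This gives the array form of the bound in \cite{TFM}:
\begin{equation}
K\prod_{j=1}^m(T_j+1)\leq\prod_{j=1}^mN_j.\label{eq:bound}
\end{equation}

\begin{corollary}\label{cor:zcz}
For every $K\geq1$ and all $T_1,\ldots,T_k\geq0$, there is a ZCZ family of $K$ perfect binary arrays that has these widths along its first $k$ axes and achieves (\ref{eq:bound}) with equality.
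\end{corollary}
\begin{IEEEproof}
Apply \textit{Theorem \ref{thm:sides}} with $N_1=K(T_1+1)$ and $N_j=T_j+1$ for $2\leq j\leq k$. Put $T_j=N_j-1$ for $j>k$. Take the $K$ translates of the array by multiples of $T_1+1$ along the first axis. Every correlation value in the zone, other than an AC peak, is an AC value of the original array at a nonzero shift.
\end{IEEEproof}

\subsection{Properties, Constraints, and Comparisons}
Table \ref{tab:comp} lists the parameters of the earlier constructions and of ours.

\begin{table}[t]
\caption{Perfect binary arrays with $4u^2$ entries}
\label{tab:comp}
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
Construction & $u$ & Sylow $p$-subgroup, $p\geq5$\\ \hline
Menon, Turyn and others \cite{Menon}--\cite{ADJS} & $2^a3^b$ & trivial\\ \hline
Xia, Wilson--Xiang, Chen \cite{Xia}--\cite{Chen} & $2^a3^bz^2$ & $\Z_p^{4k}$\\ \hline
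\textit{Theorem \ref{thm:sizes}}, Fermat and Mersenne primes & $2^av$ & $\Z_p^{2k}$, any $k$\\ \hline
\textit{Theorem \ref{thm:sizes}}, any odd $v$ & $2^avz^2$ & $\Z_p^2$ occurs for every $p$\\ \hline
\textit{Theorem \ref{thm:sides}} & depends on $G_0$ & any prescribed direct factor\\ \hline
\end{tabular}
\end{table}

\begin{remark} (Relation to building sets)
Covering sets and \textit{Lemma \ref{lem:ops}} come from the theory in \cite{DJ}. Arrays that change sign under an involution are the generalized perfect arrays of \cite{Jedwab}. In those settings, each binary block fills a whole coset of a subgroup. Our tiles are ternary, have different shapes, and need only fit together globally. This freedom lets a tile from one spectral class fill the hole left by a tile from another.
\end{remark}

\begin{remark} (Relation to the ZCZ constructions of \cite{LCS})
The direct synthesis in \cite{LCS} also reaches a constant modulus by arranging sparse components so that exactly one of them contributes to each entry. There, the gaps are filled by translating a given perfect sequence. Here the components are chosen so that no perfect binary sequence of odd or large period is needed.
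\end{remark}

\begin{remark} (Use of additional dimensions)
Reaching a given odd factor at the price of a power of $2$ is analogous to Seberry's asymptotic existence theorem for Hadamard matrices \cite{Seb}, which imposes no group invariance. Using new coordinates to cover what earlier tiles have missed, as in \textit{Lemma \ref{lem:pack}}, is a familiar idea in tiling theory; see \cite{GLT}.
\end{remark}

\begin{remark} (Limitations)
The arrays are large and have many dimensions, and we have not tried to minimize either quantity. We obtain no new two-dimensional array. For primes that are neither Fermat nor Mersenne, the factor $z^2$ comes from the odd part of $p+1$, and we do not know how to remove it. It would disappear for any prime that has a seed whose index is a power of $2$.
\end{remark}

\section{Conclusion}\label{sec:conc}
We have reduced the construction of perfect binary arrays to an exact tiling problem and solved that problem for every odd prime. Gauss sums and conference sequences supply tiles with flat spectra, and a small configuration of lines corrects the count modulo $p$. Iterating the construction over the primes gives covering sets whose sizes are divisible by any prescribed integer.

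As a result, the squarefree part of the parameter $u$ of an abelian Hadamard difference set is unrestricted, and so is any finite list of side lengths of a perfect binary array. Bound-achieving binary ZCZ array families with arbitrary family sizes and prescribed widths follow at once. It remains open whether $u=2^av$ is attainable for every odd $v$, and how few dimensions suffice for a given prime.

\appendices
\section{Proof of Theorem \ref{thm:step}}
We use the notation (\ref{eq:params}) and the number $V$ of \textit{Lemma \ref{lem:pencil}}. Choose $s$ so large that $(1-(p/q)^r)^s\leq1/(2M)$, and put $n=rs$. Choose $K^*$ so that $K\geq K^*$ implies
\begin{equation}
K\geq3p^d(V+M)\qquad\text{and}\qquad b=\frac{2Kp^{d-2}}{q^n}\geq2M(p^d+wM).\label{eq:large}
\end{equation}
We will partition $b$ sheets as required by \textit{Lemma \ref{lem:assembly}}. Together they have $bq^n=2Kp^{d-2}$ positions.

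\textit{1) Choice of the counts.} Since $V\equiv1\pmod p$, there is a $y$ with $0\leq y<p^d$ and $yV\equiv2K\pmod{p^d}$. By (\ref{eq:large}), $yV\leq2K$. Division with remainder by $M$ then gives integers $x\geq0$ and $0\leq t<M$ with
\begin{equation}
2K=yV+p^d(xM+t).\label{eq:count}
\end{equation}
Multiplying by $p^{d-2}$, we obtain
\begin{equation}
bq^n=yVp^{d-2}+w(xM+t).\label{eq:positions}
\end{equation}

\textit{2) Choice of the regions.} Put one pencil in each of $y$ sheets. In the other sheets, choose $x(M-1)+t$ disjoint boxes. To see that this is possible, note that $wxM\leq bq^n$ by (\ref{eq:positions}). So the number of positions that these boxes must cover is at most
\[
\Big(1-\frac1M\Big)bq^n+wM.
\]
By \textit{Lemma \ref{lem:pack}}, the available disjoint boxes cover at least
\[
(b-p^d)\Big(1-\frac1{2M}\Big)q^n\geq\Big(1-\frac1M\Big)bq^n+\Big(\frac b{2M}-p^d\Big)q^n
\]
positions. The last term is at least $wM$ by (\ref{eq:large}), so there are enough boxes. By (\ref{eq:positions}), exactly $wx$ positions of the $b$ sheets lie outside the pencils and the chosen boxes.

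\textit{3) Placement of the tiles.} The cells over the pencils are already partitioned. Recall that $x(M-1)=xpC$. We cover the other cells as follows.
\begin{enumerate}
\item[(a)] Assign $xp$ of the chosen boxes to each $k\in\{1,\ldots,C\}$. In a box $\mathcal{B}$ assigned to $k$, put a copy of $P_k$ at each of the $w$ positions, without translating it in $Q$. The cells left uncovered form the product of the hole of $P_k$ with $\mathcal{B}$. Cover them by $p^{d-1}$ box systems, one for each point of the hole.
\item[(b)] Cover the cells over each of the other $t$ boxes by $p^d$ box systems, one for each point of $Q$.
\item[(c)] Cover the cells over each of the remaining $wx$ positions by $p$ translates of $P_0$.
\end{enumerate}
Every cell is now covered exactly once. Step (a) uses $xpw$ copies of each of $P_1,\ldots,P_C$, and step (c) uses $xpw$ translates of $P_0$. These tiles can therefore be grouped into $xpw$ plain systems.

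\textit{4) Assignment of the signs.} The systems that are not plain are the box systems and those in the pencils. Their number is
\[
K_-=yV+xpC\cdot p^{d-1}+tp^d=yV+p^d(xC+t).
\]
Since $pw=p^d\cdot p^{d-1}$ and $p^{d-1}+C=M$, the total number of systems is
\[
K_-+xpw=yV+p^d(xM+t)=2K.
\]
Moreover, $C/M<1/p\leq1/3$. Hence (\ref{eq:large}) and (\ref{eq:count}) give
\[
K_-\leq p^d(V+M)+\frac CM\,p^dxM\leq\frac K3+\frac{2K}3=K.
\]
Give the sign $-1$ to these $K_-$ systems and to $K-K_-$ of the plain systems. Give the sign $+1$ to the remaining $K$ plain systems, which \textit{Lemma \ref{lem:plain}} allows. \textit{Lemma \ref{lem:assembly}} now yields a $b$-covering set of energy $4wE=4p^{2d-2}E$ on $A\times\Z_p^d\times H_n$. \hfill$\blacksquare$

\end{document}
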